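# Anticanonical Seshadri constants of Fano manifolds via projective models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jie Liu computed the anticanonical Seshadri constant at a very general point for Fano $n$-folds of index at least $\max\{2,n-2\}$ and for Fano threefolds of Picard number at least two. We give a shorter proof of both results. For threefolds, the constant is read off from the anticanonical model, and the exceptional families come from four linear inequalities.

## 1. Introduction

### 1.1. Motivation

All varieties are complex, and all curves are irreducible and reduced.

**1.1. Definition.** The *Seshadri constant* of a nef line bundle $L$ at a point $x$ of a projective manifold $X$ is
$$\varepsilon(X,L;x)=\inf_{C\ni x}\frac{L\cdot C}{\operatorname{mult}_xC}.$$
Its maximum over $x$ is attained at very general points and is written $\varepsilon(X,L;1)$.

For a Fano manifold $X$, put $\varepsilon(X)=\varepsilon(X,-K_X;1)$. Broustet [Bro06] determined this number for del Pezzo surfaces. In degree $d\le 3$ it equals $e_d$, where
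$$e_1=1,\qquad e_2=4/3,\qquad e_3=3/2.$$

Liu [Liu18] showed that a Fano threefold with $\rho\ge2$ takes these values exactly when it is fibred in such surfaces. His proof starts from the free splitting of $-K_X$, which Mori and Mukai [MM86] establish by going through their classification. He then examines the splittings across the Mori–Mukai families. Our purpose is to remove both of these steps.

### 1.2. Main results

The *degree* of a curve will mean its anticanonical degree. Let $\ell_X$ be the least degree of a free rational curve on $X$, equivalently of a covering family of rational curves. Then $\varepsilon(X)\le\ell_X$. Let $r_X$ be the index of $X$, and write $-K_X=r_XH$.

The next two statements are Theorems 1.6 and 1.7 of [Liu18].

**1.2. Theorem.** *Let $X$ be a Fano $n$-fold with $r_X\ge\max\{2,n-2\}$. Then every point of $X$ lies on a rational curve of degree $r_X$, and $\varepsilon(X)=\ell_X=r_X$.*

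A *del Pezzo fibration of degree $d$* is a morphism onto $\mathbb P^1$ whose general fibre is a del Pezzo surface of degree $d$. We write $\gimel(X)$ for the number of the family of $X$ in the tables of [MM81].

**1.3. Theorem.** *Let $X$ be a smooth Fano threefold with $\rho(X)\ge2$.*

1. *$\varepsilon(X)=1$ $\iff$ $X$ has a del Pezzo fibration of degree $1$ $\iff$ $\gimel(X)\in\{2.1,\,10.1\}$.*
2. *$\varepsilon(X)=4/3$ $\iff$ $X$ has a del Pezzo fibration of degree $2$ $\iff$ $\gimel(X)\in\{2.2,\,2.3,\,9.1\}$.*
3. *$\varepsilon(X)=3/2$ $\iff$ $X$ has a del Pezzo fibration of degree $3$ $\iff$ $\gimel(X)\in\{2.4,\,2.5,\,3.2,\,8.1\}$.*
4. *$\varepsilon(X)=3$ $\iff$ $X$ is the blow-up of $\mathbb P^3$ along a smooth plane curve of degree at most $3$, that is, $\gimel(X)\in\{2.28,\,2.30,\,2.33\}$.*
5. *In all other cases $\varepsilon(X)=2$.*

The idea is that cases (1), (2) and (3) are the three classical ways in which $|-K_X|$ can fail to embed $X$ as an intersection of quadrics. When it does give such an embedding, tangent hyperplanes show at once that $\varepsilon(X)\ge2$.

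For integers $a_1\ge\dots\ge a_k\ge1$, let $\mathbb F(a_1,\dots,a_k)$ be the scroll $\mathbb P(\bigoplus\mathcal O_{\mathbb P^1}(a_i))$. Let $M$ be its tautological class and $F$ its fibre class, and put $s=\sum a_i$. We use the following description of anticanonical models.

**1.4. Theorem** (Iskovskikh [Isk77, Isk78]; see also [IP99, Theorem 2.4.5] and [PCS05, §1]). *Every smooth Fano threefold $X$ is of one of the following types.*

- *Type 0: $\rho(X)=1$, and $X$ is one of the weighted complete intersections $X_6\subset\mathbb P(1^3,2,3)$, $X_6\subset\mathbb P(1^4,3)$, $X_{2,4}\subset\mathbb P(1^5,2)$, $X_4\subset\mathbb P^4$, $X_{2,3}\subset\mathbb P^5$.*
- *Type 1: $X$ is the product of $\mathbb P^1$ with a del Pezzo surface of degree $1$, or the blow-up of a del Pezzo threefold $V_1$ of degree $1$ along the base curve of a pencil in $|-\frac12K_{V_1}|$.*
- *Type 2 (hyperelliptic): $X$ is a double cover of $\mathbb F(a_1,a_2,a_3)$ branched along a member of $|4M-(2s-4)F|$, and $-K_X$ is the pull-back of $M$.*
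- *Type 3 (trigonal): $X$ is a member of $|3M-(s-2)F|$ on $\mathbb F(a_1,\dots,a_4)$, and $-K_X=M|_X$.*
- *Type 4: $|-K_X|$ embeds $X$ as a projectively normal variety whose ideal is generated by quadrics.*

*The system $|-K_X|$ has base points exactly in type 1.*

This theorem predates the Mori–Mukai classification. Its base point part is also used in [Liu18]. The rest comes from the Noether–Enriques–Petri theorem on canonical curves and the description of varieties of minimal degree. We determine the possible $a_i$ in Section 4, and consult the Mori–Mukai tables only to match our threefolds with their labels.

The other inputs are general results on rational curves and extremal contractions and, for Theorem 1.2, the existence of smooth members of $|H|$. They are stated in Section 2. We prove directly what [Liu18] takes from [Bro06], [Bro09], [CD15] and [LZ18] for these two theorems, and we do not need Mukai's classification in coindex three.

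### 1.3. Further developments

The anticanonical map also answers [Liu18, Question 1.11], and removes the hypothesis that $X$ be very general from [Liu18, Corollary 1.8].

**1.5. Proposition.** *If $X$ is a Fano manifold and $|-K_X|$ is base point free, then $\varepsilon(X)>1$. Consequently, a smooth Fano threefold has $\varepsilon(X)\le1$ if and only if $|-K_X|$ has base points.*

This is proved in §3.3 and is not needed for the main theorems.

## 2. Fano manifolds covered by lines

In this section we set up the tools common to both theorems and prove Theorem 1.2.

### 2.1. Two lower bounds

**2.1. Lemma.** *Let $L$ be a line bundle on a projective manifold $X$ of dimension $n$. Suppose that the image of the rational map $\varphi$ given by $|L|$ has dimension at least $n-1$. Let $C$ be a curve through a general point $x$. Then either $L\cdot C\ge\operatorname{mult}_xC$, or $C$ is smooth at $x$ and is a component of the fibre of $\varphi$ through $x$. In particular, $\varepsilon(X,L;1)\ge1$ if $L$ is ample.*

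*Proof.* The point $x$ is not a base point. If $\varphi$ does not contract $C$, some member of $|L|$ contains $x$ but not $C$. Otherwise $C$ lies in the fibre through $x$, which near $x$ is smooth of dimension at most one. ∎

The next lemma is the quadratic case of a bound of Ito and Miura [IM14]. Their bound is applied in [Liu18] to threefolds of Picard number one.

**2.2. Lemma.** *Let $X\subset\mathbb P^N$ be a manifold cut out by quadrics. If no line contained in $X$ passes through $x$, then $\varepsilon(X,\mathcal O(1);x)\ge2$.*

*Proof.* Let $T$ be the projective tangent space at $x$, and suppose that $y\in T\cap X$ with $y\ne x$. A quadric containing $X$ vanishes on the line $\overline{xy}$ twice at $x$ and once at $y$. So this line lies in $X$, which is excluded.

Hence $T\cap X=\{x\}$. Given a curve $C\ni x$, there is therefore a hyperplane containing $T$ but not $C$. It cuts out a divisor singular at $x$, so $\mathcal O(1)\cdot C\ge2\operatorname{mult}_xC$. ∎

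### 2.2. Rational curves of minimal degree

Let $X$ be a uniruled projective manifold of dimension $n$, for instance a Fano manifold, and let $x$ be a very general point. We use the following results.

- **(R1)** Every rational curve through $x$ is free, and so has degree at least $2$. A free rational curve can be deformed to pass through $x$. It can also be deformed to avoid any given closed subset of codimension two [Kol96, II.3.7, II.3.10, II.3.11].
- **(R2)** Suppose that $X$ is Fano and that $C\ni x$ is a rational curve of degree $\ell_X$. Its deformations through $x$ cannot break. They sweep out an irreducible closed subvariety $D_C\ni x$ of dimension at least $\ell_X-1$, all of whose curves are numerically proportional to $C$ in $X$ [Kol96, IV.2.6, II.4.21].
- **(R3)** If $\ell_X\ge n+1$, then $X\cong\mathbb P^n$ [CMSB02, Corollary 0.4].
- **(R4)** Suppose that the contraction $X\to Z$ of a $K_X$-negative extremal ray has fibres of dimension at most one. Then $Z$ is smooth, and the contraction is a conic bundle or the blow-up of a smooth connected centre of codimension two [Wiś91, Theorem 1.2].

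The following argument comes from [BCW02]; see also [CD15, Lemma 3.1].

**2.3. Lemma.** *Let $X$ be a Fano manifold with $n\ge3$ and $\rho(X)\ge2$. Let $D$ be a prime divisor whose curves are all numerically proportional in $X$. Then there is an extremal ray $R$ with $D\cdot R>0$ whose contraction $f\colon X\to Z$ is finite on $D$ and is as in* (R4).

*Proof.* Choose any extremal ray $R$ with $D\cdot R>0$. Every curve contracted by $f$ meets $D$.

Suppose that $f$ contracts a curve in $D$. Then $f(D)$ is a point, so $f$ has only one fibre of positive dimension. As $Z$ is not a point, $f$ is birational. Thus $D$ is exceptional and $f$-nef, contrary to the negativity lemma.

So $f$ is finite on $D$. A fibre of dimension at least two would meet $D$ in a curve, and therefore (R4) applies. ∎

We need only the following part of [CD15, Theorem 1.4], which has a quick proof.

**2.4. Proposition.** *Let $X$ be a Fano manifold with $n\ge3$, $\rho(X)\ge2$ and $\ell_X\ge n$. Then $X$ is the blow-up of $\mathbb P^n$ along a smooth connected centre of codimension two.*

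*Proof.* Take $C$ as in (R2). Since $\rho(X)\ge2$, we have $D_C\ne X$. So $\ell_X=n$ and $D_C$ is a divisor. Any two such divisors meet at $x$, and hence share a curve. Therefore all rational curves of degree $n$ through $x$ are numerically equivalent. By (R1), so are all free rational curves of degree $n$.

Apply Lemma 2.3 to $D_C$. Since $\ell_X>2$, the map $f\colon X\to Z$ is not a conic bundle, so it is a blow-up. Its exceptional divisor $G$ meets $D_C$ and is different from $D_C$. Thus $G$ is positive on some curve in $D_C$, which gives $G\cdot C>0$.

Suppose that $Z$ has a free rational curve of degree at most $n$. Move it off the centre and lift it to $X$. We obtain a free curve disjoint from $G$, necessarily of degree $n$. This contradicts $G\cdot C>0$. Hence $Z\cong\mathbb P^n$ by (R3). ∎

### 2.3. Proof of Theorem 1.2

If $n\le2$, then $X$ is $\mathbb P^1$, $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$, and the result is clear. Assume $n\ge3$ and put $r=r_X$. A *line* is a rational curve $C$ with $H\cdot C=1$.

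*Step 1: $\varepsilon(X)\ge r$.* As in [Bro09], we cut by members of $|H|$. On a Fano manifold with $n\ge3$ and index at least $n-2$, this system has a smooth member [Fuj90, Sho80, Mel99]. By adjunction and the Lefschetz theorem, we obtain a chain of smooth sections
$$X=X_n\supset X_{n-1}\supset\dots\supset X_2=S,$$
where $X_i$ is Fano for $i\ge3$ and $S$ is del Pezzo or K3. Sections of $H$ extend from $X_{i-1}$ to $X_i$, because $H^1(\mathcal O_{X_i})=0$.

Riemann–Roch gives $h^0(S,H)=\chi(\mathcal O_S)+\frac12H\cdot(H-K_S)>1$. So the image of $S$ under $|H|$ has positive dimension. The image of $X_{i-1}$ lies in a proper hyperplane section of the image of $X_i$. Hence the image of $X$ has dimension at least $n-1$, and Lemma 2.1 gives $\varepsilon(X,H;1)\ge1$.

*Step 2: reduction to one case.* It is now enough to prove $\ell_X=r$. Indeed, this gives $\varepsilon(X)=r$. It also gives a line through every point, since a limit of lines has $H$-degree one and is again a line.

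Suppose that $\ell_X\ne r$. Then $X\not\cong\mathbb P^n$, and no line passes through a very general point $x$. Since $r$ divides $\ell_X$, (R3) gives $2r\le\ell_X\le n$. This forces $r=2$ and $\ell_X=n=4$. The blow-ups in Proposition 2.4 contain curves of degree one and so have index one. Hence $\operatorname{Pic}X=\mathbb ZH$.

The threefold $Y=X_3$ has $\operatorname{Pic}Y=\mathbb ZK_Y$, so it is of type 0 or 4. Let $A=\bigoplus_kH^0(X,kH)$, and let $z_0\in A_1$ define $Y$. By Kodaira vanishing, $A/(z_0)$ is the anticanonical ring of $Y$. As $z_0$ is not a zero divisor, a presentation of $A/(z_0)$ lifts to a presentation of $A$, with the extra generator $z_0$ and with relations of the same degrees.

*Step 3: $Y$ is not of type 0.* We use the usual count of coefficients (cf. [Kol96, V.4.11]). In type 0, the ring $A$ has generators $z_i$ of degrees $w_i$ and relations $f_j$ of degrees $d_j$, with $\sum w_i-\sum d_j=2$.

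Write $x=(1,p_1,p_2,\dots)$. For $i\ge1$, consider polynomials $z_i(t)$ of degree at most $w_i$ with $z_i(0)=p_i$. They have $\sum w_i-1$ free coefficients in all. The identities $f_j(1,z_1(t),z_2(t),\dots)=0$ impose $\sum d_j=\sum w_i-2$ equations on these coefficients. There is a constant solution, so there is also a nonconstant one. After homogenization it defines a line through $x$, a contradiction.

*Step 4: $Y$ is not of type 4.* In type 4, the system $|H|$ embeds $X$ as an intersection of quadrics. Let $X'$ be the blow-up of $X$ at $x$, with exceptional divisor $E\cong\mathbb P^3$. By Lemma 2.2, the divisor $L=H-2E$ is nef. Since $\rho(X')=2$, the divisor
$$-K_{X'}=2L+E=\tfrac12(3L+H)$$
is ample. Fano blow-ups at a point are classified in [BCW02], but here we can conclude directly.

Apply Lemma 2.3 to $E$, and let $c$ be a general one-dimensional fibre of $f\colon X'\to Z$. We have $E\cdot c\ge1$ and $2L\cdot c+E\cdot c\le2$. Thus $L\cdot c=0$ and $E\cdot c=-K_{X'}\cdot c$.

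If $f$ is a conic bundle, then $E\to Z$ is a double cover of smooth threefolds. The fixed locus of its involution therefore has pure codimension one. But the fixed locus of an involution of $\mathbb P^3$ is either two lines, or a plane and a point.

If $f$ is a blow-up, then $E\cdot c=1$, so $f$ embeds $E$ in $Z$. The image is ample because $\rho(Z)=1$. By the Lefschetz theorem, $\operatorname{Pic}Z\to\operatorname{Pic}E$ is surjective. But a class $aL+bE$ pulled back from $Z$ has $b=0$, and so restricts to $\mathcal O(2a)$ on $E$.

Both cases are impossible, and the theorem follows. ∎

## 3. Seshadri constants of Fano threefolds

### 3.1. Threefolds of types 1, 2 and 3

We first prove the three cases of Broustet's theorem [Bro06] that we need.

**3.1. Lemma.** *If $S$ is a del Pezzo surface of degree $d\le3$ and $x\in S$ is general, then $\varepsilon(S,-K_S;x)=e_d$.*

*Proof.* Put $(k,\mu)=(1,1),(2,3),(1,2)$ for $d=1,2,3$ respectively. We claim that there is a curve $\Gamma\in|-kK_S|$ of multiplicity $\mu$ at $x$.

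For $d=1$, take the member of the pencil $|-K_S|$ through $x$. For $d=2,3$, the blow-up of $S$ at $x$ is del Pezzo, and on it the class $-kK_S-\mu E$ has square $-1$ and degree $1$. This class is effective by Riemann–Roch, and its member is irreducible and reduced because it has degree one. Its image is $\Gamma$.

The Seshadri ratio of $\Gamma$ is $kd/\mu=e_d$. Intersecting with $\Gamma$ shows that every other curve through $x$ has ratio at least $\mu/k\ge e_d$. ∎

Restricting to fibres, we obtain
$$\varepsilon(X)\le e_d\quad\text{if $X$ has a del Pezzo fibration of degree $d\le3$.}\tag{3.1}$$

The idea of estimating two summands of $-K_X$ separately is Liu's [Liu18, §3.3]. We need it only in types 1, 2 and 3, where the summands are explicit.

**3.2. Proposition.** *Let $X$ be of type $d\in\{1,2,3\}$. Then $X$ has a del Pezzo fibration of degree $d$, every other del Pezzo fibration on $X$ has degree at least $4$, and $\varepsilon(X)=e_d$.*

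*Proof.* The description in Theorem 1.4 provides a del Pezzo fibration $\pi$ of degree $d$. Let $F$ be its fibre class, and put $N=-K_X-F$. If $d=1$, then $N$ is ample on the product, and is the pull-back of $-\frac12K_{V_1}$ on the blow-up. If $d=2,3$, then $|N|$ is base point free, because $|M-F|$ is base point free on the scroll. So $N$ is always nef.

Let $S$ be a general fibre of a del Pezzo fibration whose fibres differ from those of $\pi$. Then $F|_S$ is a nonzero effective divisor of square zero. By adjunction, $-K_S\cdot F|_S$ is even, and it is positive. Hence
$$0\le(N|_S)^2=K_S^2+2K_S\cdot F|_S\le K_S^2-4.$$

By (3.1), it remains to prove $\varepsilon(X)\ge e_d$. Choose a general point $x$ on a general fibre of $\pi$, and a curve $C$ of multiplicity $m\ge1$ at $x$. If $C$ lies in the fibre, Lemma 3.1 gives $-K_X\cdot C\ge e_dm$. Otherwise $F\cdot C\ge m$, which settles the case $d=1$.

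Let $d=2,3$. The morphism given by $|N|$ contracts no surface to a point, since $F$ would be ample on such a surface while $F^2=0$. So Lemma 2.1 applies to $N$. Either $N\cdot C\ge m$, and then $-K_X\cdot C\ge2m$, or $C$ is a component of a general fibre of this morphism. In the second case $C$ is smooth with trivial normal bundle, so $0<-K_X\cdot C=2-2g(C)$ and $-K_X\cdot C=2=2m$. ∎

### 3.2. The structure theorem

**3.3. Proposition.** *Let $X$ be a smooth Fano threefold with $\rho(X)\ge2$. The following are equivalent:*

1. *$\ell_X\ge3$;*
2. *$X$ is the blow-up of $\mathbb P^3$ along a smooth plane curve of degree at most $3$;*
3. *$\varepsilon(X)=3$.*

*Proof.* (1)⇒(2). By Proposition 2.4, $X$ is the blow-up of $\mathbb P^3$ along a smooth curve $\Gamma$. If $\Gamma$ is not planar, its secant lines cover a dense subset of $\mathbb P^3$. Their strict transforms have degree at most $4-2=2$, contrary to (1). So $\Gamma$ lies in a plane $P$. The strict transform of a general line in $P$ has degree $4-\deg\Gamma$, which must be positive.

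(2)⇒(3). We have $-K_X=3h+\widetilde P$, where $h$ is the pull-back of $\mathcal O(1)$ and $\widetilde P$ is the strict transform of the plane. A curve $C$ through a point $x\notin P$ satisfies $-K_X\cdot C\ge3h\cdot C\ge3\operatorname{mult}_xC$. A line joining $x$ to $\Gamma$ gives equality.

(3)⇒(1). This follows from $\varepsilon(X)\le\ell_X$. ∎

**3.4. Theorem.** *Let $X$ be a smooth Fano threefold with $\rho(X)\ge2$. For $d\in\{1,2,3\}$,*
$$\varepsilon(X)=e_d\iff X\text{ is of type }d\iff X\text{ has a del Pezzo fibration of degree }d.$$
*If $X$ is of none of these types, then $\varepsilon(X)=2$, unless $X$ is as in Proposition 3.3.*

*Proof.* Type 0 does not occur. Suppose that $X$ is of type 4. By (R1), no line of the anticanonical embedding passes through a very general point. Lemma 2.2 gives $2\le\varepsilon(X)\le\ell_X$. So either $\varepsilon(X)=2$ or Proposition 3.3 applies. By (3.1), $X$ has no del Pezzo fibration of degree at most $3$.

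If $X$ is of type $d\in\{1,2,3\}$, Proposition 3.2 shows that $\varepsilon(X)=e_d$, and that $d$ is the one and only degree at most $3$ of a del Pezzo fibration on $X$. Since the $e_d$ are distinct and less than $2$, the equivalences follow. ∎

This proves all of Theorem 1.3 except for the labels in (1)–(3).

### 3.3. Proof of Proposition 1.5

The anticanonical morphism $\varphi$ is finite, and it is unramified at a very general point $x$. On the blow-up of $X$ at $x$, the divisor $L=-K_X-E$ therefore has finite base locus. By Zariski's theorem [Laz04, Remark 2.1.32], it is semiample.

Suppose that $L$ is not ample. Then it has degree zero on some curve, which cannot lie in $E$. So there is a curve $C\ni x$ with $-K_X\cdot C=\operatorname{mult}_xC$. Any hyperplane through $\varphi(x)$ and a second point of $\varphi(C)$ must contain $\varphi(C)$, so $\varphi(C)$ is a line. As $\varphi$ is unramified at $x$, the curve $C$ is smooth there. Thus $C$ has degree one and maps birationally onto a line, contrary to (R1).

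Hence $L$ is ample and $\varepsilon(X)>1$. For threefolds, the converse is the case $d=1$ of Proposition 3.2. ∎

## 4. Del Pezzo fibrations of degree at most three

### 4.1. The possible scrolls

We use the monomial method familiar from [Isk77, Isk78, PCS05]. The scroll has fibre coordinates $y_i\in H^0(M-a_iF)$. A section of $kM-bF$ is a form of degree $k$ in the $y_i$, and the coefficient of $y_{i_1}\cdots y_{i_k}$ is a section of $\mathcal O_{\mathbb P^1}(a_{i_1}+\dots+a_{i_k}-b)$. So this monomial can occur only if $a_{i_1}+\dots+a_{i_k}\ge b$.

**4.1. Proposition.** *In type 2, $(a_i)$ is $(1,1,1)$, $(2,1,1)$ or $(2,2,2)$. In type 3, it is $(1,1,1,1)$, $(2,1,1,1)$, $(2,2,1,1)$ or $(2,2,2,2)$.*

*Proof.* In type 2, the branch divisor cuts a smooth quartic on the general fibre. Its equation is not divisible by $y_1$, so $4a_2\ge2s-4$. It is not singular at $(0:0:1)$, so some $y_iy_3^3$ occurs and $a_1+3a_3\ge2s-4$. These conditions read
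$$a_1+a_3\le a_2+2,\qquad a_1+2a_2\le a_3+4.$$
If $a_2\ge2$, the second forces $(2,2,2)$. Otherwise $a_2=a_3=1$, and the first gives $a_1\le2$.

In type 3, the general fibre is a smooth cubic surface. It is not singular at $(0:0:0:1)$, so $a_1+2a_4\ge s-2$. We also have $a_2+2a_3\ge s-2$. Otherwise the equation would be congruent to $y_1q(y_3,y_4)$ modulo $(y_1,y_2)^2$, and the cubic would be singular where $y_1=y_2=q=0$. These conditions read
$$a_2+a_3\le a_4+2,\qquad a_1+a_4\le a_3+2.$$
If $a_3>a_4$, then $a_2\ge2$ and the first fails. So $a_3=a_4$, and the second gives $a_1\le2$. ∎

### 4.2. Conclusion

*End of the proof of Theorem 1.3.* The two threefolds of type 1 are the families 2.1 and 10.1. For types $d=2,3$, we go through Proposition 4.1.

- **$(1,\dots,1)$.** The scroll is $\mathbb P^1\times\mathbb P^d$. For $d=2$, the branch divisor has bidegree $(2,4)$, which is family 2.2. For $d=3$, $X$ has bidegree $(1,3)$. It is the blow-up of $\mathbb P^3$ along the intersection of two cubics, which is family 2.4.

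- **$(2,1,\dots,1)$.** The system $|M-F|$ presents the scroll as the blow-up of $\mathbb P^{d+1}$ along a linear space of codimension two. The relevant divisor has class $4(M-F)$ or $3(M-F)$, so it is the preimage of a quartic surface or a cubic threefold. Since the preimage is smooth, this hypersurface is smooth and transverse to the centre. Thus $X$ is the blow-up of a del Pezzo threefold $V_d$ along the intersection of two members of $|-\frac12K_{V_d}|$. These are the families 2.3 and 2.5.

- **$(2,\dots,2)$.** The scroll is $\mathbb P^1\times\mathbb P^d$, and the divisor has bidegree $(0,4)$ or $(0,3)$. So $X$ is the product of $\mathbb P^1$ with a del Pezzo surface of degree $d$. These are the families 9.1 and 8.1.

- **$(2,2,1,1)$.** Here $(-K_X)^3=M^3\cdot(3M-4F)=14$. No monomial in $y_3,y_4$ alone occurs, so $X$ contains the surface $y_1=y_2=0$. This surface cuts a line on the general cubic fibre, so its class is independent of $K_X$ and $F$. Hence $\rho(X)\ge3$. The only family with $\rho\ge3$ and $(-K_X)^3=14$ is 3.2.

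Conversely, every member of these nine families has a del Pezzo fibration of the stated degree. For all but 3.2, it is given by the pencil or the projection in the descriptions above and in Theorem 1.4.

A member of 3.2 is a divisor in $|2\xi+\mathcal O(2,3)|$ on $\mathbb P(\mathcal O\oplus\mathcal O(-1,-1)^{\oplus2})$ over $\mathbb P^1\times\mathbb P^1$, where $\xi$ is the tautological class. As in [Liu18], project to the first factor. A general fibre $S$ is a conic bundle in $|2\xi+3h|$ on $\mathbb P(\mathcal O\oplus\mathcal O(-1)^{\oplus2})$ over $\mathbb P^1$, where $h$ is the fibre class. We have $\xi^3=-2$, $\xi^2h=1$ and $-K_S=(\xi+h)|_S$. Therefore
$$K_S^2=(\xi+h)^2(2\xi+3h)=3.$$

Together with Theorem 3.4 and Proposition 3.3, this completes the proof. ∎

**4.2. Remark.** The scroll $\mathbb F(2,2,1,1)$ is missing from the list of smooth cases in [PCS05, Remark 1.9], although family 3.2 realizes it. This is one reason to derive the list rather than quote it.
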